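\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\eps}{\varepsilon}

\title{A subexponential bound for the $S$-unit equation\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
Let $S$ be a set of $s$ places of $\mathbb{Q}$. Evertse \cite{E1} proved that the equation
\[
x+y=1
\]
has at most $\exp(O(s))$ solutions in $S$-units. Erd\H{o}s, Stewart and Tijdeman \cite{EST} conjectured that the truth is subexponential, namely $\exp(s^{2/3+o(1)})$. Konyagin and Soundararajan \cite{KS} found sets $S$ with $\exp(s^{2-\sqrt2-o(1)})$ solutions, but the upper bound has remained exponential; see also \cite{HS}. The bounds of Evertse \cite{E2} for function fields of characteristic $0$, and of Beukers and Schlickewei \cite{BS} for subgroups of $\mathbb{C}^\ast\times\mathbb{C}^\ast$, are exponential as well.

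In characteristic $p$, Voloch \cite{Voloch} gave a bound in terms of $p$ and the rank $r$ of the group. Koymans and Pagano \cite{KP} removed the dependence on $p$ by proving the bound $31\cdot19^r$. For $S$-units this is $31\cdot 19^{2s-2}$.

We prove a subexponential bound over every global function field. Throughout, $k$ is a perfect field of characteristic $p>0$, and $K$ is a function field in one variable with constant field $k$ and genus $g$. Furthermore, $S$ is a set of $s\geq16$ places of $K$, and $\mathcal{O}_S^\ast$ is the group of $S$-units.

\begin{theorem}\label{tAB}
There is a constant $C$, depending only on $g$, with the following property. If $a,b\in K^\ast$ are not both $S$-units, then the equation
\[
ax+by=1 \text{ in } x,y\in\mathcal{O}_S^\ast
\]
has at most
\begin{equation}\label{eBound}
\exp\left(C\,\frac{s\,(\log\log s)^3}{\log s}\right)
\end{equation}
solutions.
\end{theorem}

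We derive this from the next theorem, which contains the classical $S$-unit equation as the case $a=b=1$.

\begin{theorem}\label{tXY}
Let $a,b\in K^\ast$ be arbitrary and put $G:=\{(a^nu,b^nv): n\in\mathbb{Z},\ u,v\in\mathcal{O}_S^\ast\}$. Then the number of solutions of
\begin{equation}\label{eXY}
x+y=1 \text{ in } (x,y)\in G \text{ with } x\notin K^p
\end{equation}
is at most \eqref{eBound}, where $C$ depends only on $g$.
\end{theorem}

For $a=b=1$, the condition $x\notin K^p$ selects one solution from each Frobenius orbit of non-constant solutions. The bound is independent of $p$, of $k$ and of the degrees of the places in $S$. For a fixed field $K$, the base $19$ in \cite{KP} is thus replaced by $1+o(1)$. We know of no earlier bound of the shape $\exp(o(s))$ over any global field. Applying Theorem \ref{tXY} to $(x,y)=(-f,1+f)$ gives the following.

\begin{corollary}
There are absolute constants $c_0>0$ and $N_0$ such that, for $N\geq N_0$ and distinct $f_1,\ldots,f_N\in k[t]\setminus k[t^p]$, the product $\prod_i f_i(f_i+1)$ has at least
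\[
c_0\,\frac{\log N\,\log\log N}{(\log\log\log N)^3}
\]
distinct monic irreducible factors.
\end{corollary}

We do not reach the conjectured exponent $2/3$. The proof also does not cover number fields or arbitrary groups of finite rank.

Our starting point is the interpolation with ``hidden derivatives'' that Brakensiek, Chen, Putterman, Zhang and Zheng \cite{BCPZZ} introduced for list decoding Reed--Solomon codes; see also \cite{Jer,HKS}. That method produces one differential equation for all the codewords in a list, which suffices in large characteristic. For fixed $p$ one equation is not enough, and polynomial list bounds are then false in general \cite{AGG}. A second difficulty is that $s$ can be arbitrarily small compared with the heights of the solutions.

We overcome the first difficulty in Lemmas \ref{lInt}--\ref{lDim}. There we find a differential equation in \emph{every} logarithmically dense set of Hasse derivatives, and deduce that almost all derivatives of a solution are determined by the others. We overcome the second in Lemmas \ref{lRank} and \ref{lSep}, which show that the solutions are separated by polynomials of degree $O(s)$ in about $s$ Taylor coefficients of their logarithmic derivatives. Section 2 collects preliminaries, and Sections 3 and 4 prove the two theorems.

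\section{Valuations, heights and derivatives}
Since $k$ is perfect, extending constants to $\overline{k}$ preserves the genus and the condition $x\notin K^p$. In this section and the next we therefore replace $k,K$ by $\overline{k},K\overline{k}$, and let $\mathcal{C}$ be the corresponding smooth projective curve. The places in $S$ become disjoint finite sets $P_1,\ldots,P_s\subseteq\mathcal{C}(k)$, which we also view as reduced divisors and number so that $|P_1|\leq\cdots\leq|P_s|$. The original $S$-units lie in
\[
\Gamma:=\{u\in K^\ast:\operatorname{div}u\in\mathbb{Z}P_1+\cdots+\mathbb{Z}P_s\},
\]
and $\Gamma/k^\ast$ is free of rank at most $s-1$.

For $\alpha\in\mathcal{C}(k)$ we write $\ord_\alpha$ for the valuation and $\mathcal{O}_\alpha$ for the local ring. The height $h(x)$ of a non-constant $x\in K$ is its degree, and we put $Z(x):=x^{-1}\{0,1,\infty\}$. For $x\notin K^p$ we have
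\begin{equation}\label{eMason}
\tfrac13|Z(x)|\leq h(x)\leq|Z(x)|+2g-2.
\end{equation}
The first inequality is trivial, and the second is due to Mason \cite{Mason} and Silverman \cite{Sil}.

Fix a point $\infty\in\mathcal{C}(k)$ and $n_0\in\{2g+1,2g+2\}$ prime to $p$. Choose $t\in K$ whose only pole is $\infty$, of order $n_0$. Then $t$ is separating, so $K=\bigoplus_{0\le i<p}t^iK^p$, and the zero divisor of $dt$ has degree at most $4g+1$. Let $\mathcal{B}$ consist of $\infty$ and the zeros of $dt$. The Hasse derivatives $D_j$ with respect to $t$ are defined by $f(t+T)=\sum_j(D_jf)T^j$. They are linearly independent over $K$ and satisfy $D_iD_j=\binom{i+j}{i}D_{i+j}$. We write $f':=D_1f$.

\begin{lemma}\label{lDer}
1) Let $\alpha\notin\mathcal{B}$. Then $\tau:=t-t(\alpha)$ is a local parameter at $\alpha$, each $D_j$ preserves $\mathcal{O}_\alpha$, and
\[
D_j(\tau^vf)=\tau^v\sum_{i=0}^j\binom vi\tau^{-i}D_{j-i}f\qquad(v\in\mathbb{Z},\ f\in K).
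\]
2) There are $c_\alpha\geq0$ for $\alpha\in\mathcal{B}$, with $\sum_\alpha c_\alpha\leq c:=12g+3$, such that $\ord_\alpha D_jf\geq\ord_\alpha f-c_\alpha j$ for all $f$ and $j$.
\end{lemma}

\begin{proof}
Part 1) is the Leibniz rule. At $\infty$ we can write $t=\tau^{-n_0}$ in the completion. Then $D_j\tau^i\in k\tau^{i+n_0j}$, so $c_\infty=0$ works.

Let $\alpha$ be a zero of $dt$ of order $\delta$, with local parameter $\tau$. Write $T=t(\tau+\sigma)-t(\tau)=\sum_{i\geq1}t_i\sigma^i$, where $t_i\in\mathcal{O}_\alpha$ and $\ord_\alpha t_1=\delta$. Inverting this series gives $\sigma\in t_1\cdot(T/t_1^2)\,\mathcal{O}_\alpha[[T/t_1^2]]$. The coefficient of $\sigma^i$ in $f(\tau+\sigma)$ has order at least $\ord_\alpha f-i$. Hence $c_\alpha=2\delta+1$ works.
\end{proof}

The \emph{$R$-jet} of $f$ is $(D_0f,\ldots,D_{R-1}f)\in K^R$. Linear relations over $K$ between $R$-jets are unchanged if we multiply all the functions by one element of $K^\ast$, or replace $t$ by another separating element. So we may speak of such relations between rational sections of a line bundle. The following is proved in \cite[\S1]{SV}.

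\begin{lemma}\label{lSV}
Let $\theta_1,\ldots,\theta_\rho$ be $k$-linearly independent global sections of a line bundle $\mathcal{L}$ on $\mathcal{C}$. Let $e_1<\cdots<e_\rho$ be lexicographically minimal with $\det(D_{e_i}\theta_j)\neq0$. Computed with local generators of $\mathcal{L}$ and local parameters, these determinants define a non-zero global section of $\mathcal{L}^{\otimes\rho}\otimes\Omega^{\otimes(e_1+\cdots+e_\rho)}$.
\end{lemma}

\section{Proof of Theorem \ref{tXY}}
Enlarging $S$, we may assume that $s$ is sufficiently large in terms of $g$. All implied constants depend only on $g$. Put
\[
d:=\lfloor s^{1/20}\rfloor,\qquad L:=\sum_{j=1}^d\frac1j,\qquad \eps:=\frac{200\log\log s}{\log s},\qquad R:=(10g+2)s.
\]
Then $L\geq(\log s)/21$. So $\eps L$ is large, and
\begin{equation}\label{ePar}
e^{\eps L/2}>768\,\eps^{-3}.
\end{equation}
For $x\in K$ we write $x_j:=D_jx$ and $\bx:=(x_0,x_1,\ldots)$. The \emph{weight} of a monomial $\prod X_j^{\mu_j}$ is $\wt\mu:=\sum j\mu_j$, and its degree is $|\mu|$. We call $J\subseteq\{1,\ldots,d\}$ \emph{dense} if $\sum_{j\in J}1/j\geq14\eps L$.

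\begin{lemma}\label{lInt}
Let $H>cd$ be an integer, let $\mathcal{P}$ be a set of at most $3H/\eps$ points of $\mathcal{C}$, and let $J$ be dense. Then there is a non-zero $F_J\in K[X_j:j\in J]$ of degree at most $d^4$ such that $F_J(\bx)=0$ for every $x\in K$ with $h(x)\geq H$ and $Z(x)\subseteq\mathcal{P}$.
\end{lemma}

\begin{proof}
Put $U:=d^4/(d+1)$, $A:=\lfloor UL\rfloor$ and $m:=\lfloor\eps A\rfloor$. Then
\[
A\geq d^3,\qquad m\geq\eps A/2,\qquad m\geq d^3\eps L/2\geq d^3.
\]

\emph{Step 1: the monomials.} Call $\mu=(\mu_1,\ldots,\mu_d)\in\mathbb{Z}_{\geq0}^d$ admissible if
\[
\wt\mu\leq d^4,\qquad A-m\leq|\mu|\leq A+m,\qquad\sum_{j\in J}\mu_j\geq13m.
\]
Let $z$ be a uniformly random point of the simplex $\{z\in\mathbb{R}_{\geq0}^d:\sum jz_j\leq d^4\}$, which has volume $\vol:=d^{4d}/d!^2$. The variables $jz_j$ have mean $U$, variance at most $U^2$, and negative covariances. So any sum $\sum_{j\in I}z_j$ has variance at most $2U^2$. By Chebyshev's inequality, with probability at least $1/2$ both $\sum_jz_j$ and $\sum_{j\in J}z_j$ are within $\eps UL/2$ of their means. Rounding such a $z$ down gives an admissible vector, because $\eps UL/2\geq d+3$. Hence there are at least $\vol/2$ admissible vectors.

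In the other direction, attaching a unit cube to each lattice point gives, for $0\leq i\leq d^4$,
\begin{equation}\label{eTail}
\#\{\mu\in\mathbb{Z}^d_{\ge0}:\wt\mu\leq d^4-i\}\leq\frac{(d^4-i+d^2)^d}{d!^2}\leq2\,\vol\,e^{-i/d^3}.
\end{equation}

Consider polynomials $\Phi$ that are linear combinations of the monomials $X_0^{\mu_0}X^\mu$, with $0\leq \mu_0\leq m$ and $\mu$ admissible. We take the coefficients in the Riemann--Roch space of the divisor $mH\cdot\infty$. These $\Phi$ form a $k$-vector space of dimension at least
\begin{equation}\label{eUnk}
m\cdot\frac{\vol}2\cdot\frac{mH}2\geq\frac{\eps^2}{16}A^2H\,\vol.
\end{equation}

\emph{Step 2: local conditions.} Let $\alpha\in\mathcal{P}\setminus\mathcal{B}$ and $\tau=t-t(\alpha)$. Let $(\xi,v)$ be a pair with either $\xi\in\{0,1\}$ and $v\in\mathbb{Z}_{>0}$, or $\xi=0$ and $v\in\mathbb{Z}_{<0}$. Let $\Psi(Y_0,\ldots,Y_d)$ be obtained from $\Phi$ by substituting
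\[
X_0=\xi+\tau^vY_0,\qquad X_j=\tau^v\sum_{i=0}^j\binom vi\tau^{-i}Y_{j-i}\quad(1\leq j\leq d).
\]
Put $u(v):=v(A-m)$ for $v>0$ and $u(v):=v(A+2m)$ for $v<0$. Each factor $\tau^{-i}$ lowers the weight by $i$. So the coefficient in $\Psi$ of a monomial of weight $w$ has order at least $u(v)-(d^4-w)$ at $\alpha$. We require that
\begin{equation}\label{eLoc}
\Psi\in\tau^{u(v)-|v|m}\,\mathcal{O}_\alpha[Y_0,\ldots,Y_d].
\end{equation}
This imposes at most $\max(d^4-w-|v|m,0)$ $k$-linear conditions for each monomial of weight $w$. The exponent of $Y_0$ takes at most $2A$ values. By \eqref{eTail}, the number of conditions in \eqref{eLoc} is therefore at most
\[
2A\sum_{i>|v|m}2\,\vol\,e^{-i/d^3}\leq4Ad^3\,\vol\,e^{-|v|\eps L/2}.
\]
Summing over all $\alpha$ and all $(\xi,v)$ gives at most $48\eps^{-1}A^2H\,\vol\,e^{-\eps L/2}$ conditions. By \eqref{ePar} this is less than \eqref{eUnk}. So we can fix $\Phi\neq0$ satisfying all of them.

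\emph{Step 3: high multiplicity.} Let $x$ be as in the lemma, put $h:=h(x)$, and expand $\Phi(\bx+X)=\sum_\beta\gamma_\beta X^\beta$. We claim that
\begin{equation}\label{eMult}
\gamma_\beta=0\text{ whenever }|\beta|\leq A-11m.
\end{equation}
Suppose that $\gamma_\beta\neq0$ with $n:=|\beta|\leq A-11m$. Among such $\beta$ of degree $n$, choose one of maximal weight.

Put $v_\alpha:=\ord_\alpha(x-1)$ if $x(\alpha)=1$, and $v_\alpha:=\ord_\alpha x$ otherwise. Then $\sum v_\alpha=h$ and $\sum|v_\alpha|=3h$.

Let $\alpha\notin\mathcal{B}$ and $v:=v_\alpha\neq0$. Write $x=\xi+\tau^vf$ with $f\in\mathcal{O}_\alpha$. By Lemma \ref{lDer}, the substitution of Step 2 sends the integral vector $\mathbf{f}=(D_jf)_j$ to $\bx$. Its linear part sends $X_j$ to $\tau^vY_j$ plus terms of lower index. By the maximality of $\wt\beta$, the coefficient of $Y^\beta$ in $\Psi(\mathbf{f}+Y)$ is therefore $\tau^{vn}\gamma_\beta$. Now \eqref{eLoc} gives
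\begin{equation}\label{eOrd}
\ord_\alpha\gamma_\beta\geq v_\alpha(A-n)-3|v_\alpha|m.
\end{equation}
This also holds if $\alpha\notin\mathcal{B}$ and $v_\alpha=0$, since then everything is integral at $\alpha$.

Let $\alpha\in\mathcal{B}$. Each monomial in the $x_j$ occurring in $\gamma_\beta$ has weight at most $d^4$ and degree at most $A+2m-n$. Its degree in $x_1,\ldots,x_d$ is at least $A-m-n$. By Lemma \ref{lDer} we have $\ord_\alpha x_j\geq v_\alpha-c_\alpha j$ for $j\geq1$, and $\ord_\alpha x_0\geq\min(v_\alpha,0)$. So \eqref{eOrd} holds with a loss of $c_\alpha d^4$, and a further loss of $mH$ at $\infty$.

Adding up, we obtain the contradiction
\[
0=\sum_\alpha\ord_\alpha\gamma_\beta\geq(A-n)h-9mh-mH-cd^4\geq mH-cd^4>0.
\]

\emph{Step 4: extracting a coefficient.} View $\Phi$ as a polynomial in the variables $X_j$ with $j\notin J$, including $X_0$. Its degree in these variables is at most $(A+2m)-13m=A-11m$. Let $X^\beta$ be a monomial of top degree in them, and let $F_J\in K[X_j:j\in J]$ be its non-zero coefficient. Then $\gamma_\beta=F_J(\bx)$, which vanishes by \eqref{eMult}. Finally, $\deg F_J\leq A+m\leq d^4$.
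\end{proof}

From now on a \emph{solution} is the first coordinate $x$ of a solution of \eqref{eXY}. For a solution put
\[
\omega_x:=\frac{x'}{x},\qquad\psi_x:=\frac{y'}y=\frac{x'}{x-1}.
\]
Since $x'\neq0$, we have $x=\psi_x/(\psi_x-\omega_x)$. In particular, a solution is determined by the divisors of $x$ and $y$.

\begin{lemma}\label{lClass}
There are at most $\exp(O(d\log s))$ solutions with $h(x)\leq2cd$. The other solutions can be divided into $\exp(O(\eps s\log(1/\eps)))$ classes, such that each class satisfies the hypotheses of Lemma \ref{lInt} for one pair $(H,\mathcal{P})$.
\end{lemma}

\begin{proof}
If $h(x)\leq2cd$, the valuations of $x$ and $y$ at $P_1,\ldots,P_s$ form a vector in $\mathbb{Z}^{2s}$ of $\ell^1$-norm at most $8cd$. There are $O(d)$ possibilities for the rest of the two divisors. This proves the first claim.

Let $P_0$ be the set of points outside $P_1\cup\cdots\cup P_s$ at which $a$ or $b$ is not a unit. For every solution, $Z(x)$ is a union of some of the sets $P_0,\ldots,P_s$. If $P$ is the largest of those, then \eqref{eMason} gives
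\[
|P|/3\leq h(x)\leq(s+1)|P|+2g.
\]
So the power of two $H$ with $H\leq h(x)<2H$ takes $O(s\log s)$ values, and $H>cd$ when $h(x)>2cd$.

Call $P_i$ large if $|P_i|>H/(\eps s)$. Since $|Z(x)|<6H$, fewer than $6\eps s$ large sets lie in $Z(x)$. Classify the solutions by $H$ and by the collection of large sets in $Z(x)$. This gives the stated number of classes. For a given class, let $\mathcal{P}$ be the union of this collection and of all the $P_i$ that are not large. Then
\[
|\mathcal{P}|\leq6H+\frac{(s+1)H}{\eps s}\leq\frac{3H}{\eps}.\qedhere
\]
\end{proof}

Fix a class $\Sigma$, and a polynomial $F_J$ for each dense $J$. Let $\mathcal{F}$ be the smallest set of polynomials that contains the $F_J$ and is closed under the following two operations.
\begin{itemize}
\item Pass to a non-zero partial derivative $\partial F/\partial X_j$.
\item If $F$ is non-constant and all its partial derivatives are zero, write $F=\sum_{i<p}t^iG_i^p$ and pass to a non-zero $G_i$.
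\end{itemize}
Both operations lower the degree and introduce no new variables. The second occurs only if $p\leq d^4$. Hence $|\mathcal{F}|\leq2^d(d^4+1)d^{4d^4}\leq\exp(d^5)$.

\begin{lemma}\label{lGrad}
Let $x\in\Sigma$ and let $J$ be dense. Let $F$ have minimal degree among the elements of $\mathcal{F}\cap K[X_j:j\in J]$ that vanish at $\bx$. Then $F$ has a non-zero partial derivative, and no non-zero partial derivative of $F$ vanishes at $\bx$.
\end{lemma}

\begin{proof}
The second claim follows from minimality. If all partial derivatives were zero, then $\sum t^iG_i(\bx)^p=0$. This forces $G_i(\bx)=0$ for all $i$, again contradicting minimality.
\end{proof}

Extend the Hasse derivatives to $K[X_0,X_1,\ldots]$ by the Leibniz rule and $D_nX_j:=\binom{n+j}{j}X_{n+j}$. Then $(D_nF)(\bx)=D_n(F(\bx))$. Let $Q$ be a power of $p$ and let $j<Q$. By Lucas' theorem,
\begin{equation}\label{eLucas}
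\binom{n+j}{j}\not\equiv0\bmod p\quad\Longrightarrow\quad\left\lfloor\frac{n+j}Q\right\rfloor=\left\lfloor\frac nQ\right\rfloor.
\end{equation}
In particular, $D_n$ preserves $K[X_0,\ldots,X_{Q-1}]$ for $n<Q$. The next lemma is the key step in small characteristic.

\begin{lemma}\label{lJac}
Let $Q>d$ be a power of $p$ and let $x\in\Sigma$. There is a set $E\subseteq\{0,\ldots,Q-1\}$ with $|E|>(1-15\eps)Q$, and there are $|E|$ polynomials of the form $D_nF$, with $F\in\mathcal{F}$ and $n<Q$, such that the following holds. These polynomials vanish at $\bx$, and their Jacobian determinant with respect to $(X_e)_{e\in E}$ does not vanish at $\bx$.
\end{lemma}

\begin{proof}
To a polynomial $F$ attach the differential operator $\ell_F:=\sum_j\frac{\partial F}{\partial X_j}(\bx)D_j$. Evaluating $F$ on first order deformations of $x$ shows that $\ell_{D_nF}=D_n\circ\ell_F$. Let $\mathcal{D}$ be the $K$-span of the $\ell_{D_nF}$, where $n<Q$ and $F$ runs over the elements of $\mathcal{F}$ vanishing at $\bx$. It consists of operators of order less than $Q$. By the Leibniz rule and \eqref{eLucas}, it is stable under composition on the left with $D_n$ for $n<Q$.

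Let $E$ be the set of orders of the non-zero elements of $\mathcal{D}$. Taking the coefficients of the $D_e$ with $e\in E$ is an isomorphism $\mathcal{D}\to K^E$. So any basis of $\mathcal{D}$ chosen among the $\ell_{D_nF}$ gives the required polynomials. It remains to bound the size of $I:=\{0,\ldots,Q-1\}\setminus E$.

Order $\{0,\ldots,Q-1\}$ by comparing base $p$ digits one by one, so that it becomes a product of chains. If $\ell\in\mathcal{D}$ has order $e$ and $N$ dominates $e$, then $\binom Ne\not\equiv0\bmod p$, so $D_{N-e}\circ\ell$ has order $N$. Hence $I$ is a down-set. Every interval $[0,n)$ is a down-set too. Two down-sets in a finite product of chains are positively correlated for the uniform measure \cite{FKG}. Therefore
\[
|I\cap[0,n)|\geq n|I|/Q\qquad(1\leq n\leq Q).
\]

Suppose that $|I|\geq15\eps Q$. Partial summation gives $\sum_{j\in I,\,j\leq d}1/(j+1)\geq15\eps L$. Since $\eps L\geq1$, the set $J:=I\cap[1,d]$ is dense. Lemma \ref{lGrad} then yields a non-zero $\ell_F\in\mathcal{D}$ whose order lies in $J\subseteq I$. This contradicts the definition of $E$.
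\end{proof}

Put $\sigma:=4(s+1)$. We now regard $x_j$, $D_j\omega_x$ and $D_j\psi_x$ as $K$-valued functions of $x\in\Sigma$.

\begin{lemma}\label{lDim}
The class $\Sigma$ is a union of at most $\exp(d^{12})$ subsets $\Sigma'$ with the following property. The monomials of degree at most $\sigma$ in the functions $D_j\omega_x$ and $D_j\psi_x$, $0\leq j<R$, span a subspace of $K^{\Sigma'}$ of dimension at most $\mathcal{H}$, where
\[
\mathcal{H}=\exp(O(\eps s\log(1/\eps))).
\]
\end{lemma}

\begin{proof}
Put $\kappa:=d^{10}$. For each subset $\Sigma'$ we will assign a \emph{level} $l\geq0$ to every $x_N$, and declare some of the $x_N$ of positive level to be \emph{free}. The $x_N$ of level $0$ are the \emph{base variables}, and there will be at most $d^5$ of them. We will also find a polynomial $\Delta$ in the base variables, of degree less than $\kappa$ and nowhere zero on $\Sigma'$, with the following property.
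\begin{itemize}
\item[$(\ast)$] If $x_N$ has level $l\geq1$ and is not free, then $\Delta x_N$ is a $K$-linear combination of products $\pi_0\pi_1$. Here $\pi_0$ is a monomial of degree at most $\kappa$ in the base variables. The factor $\pi_1$ is either a free variable of level $l$, or a possibly empty product of variables whose levels lie in $[1,l-1]$ and sum to at most $l$.
\end{itemize}

\emph{Case A: $p\leq d^5$.} Let $Q$ be the least power of $p$ exceeding $d$, so that $Q\leq d^5$. Divide $\Sigma$ according to the set $E$ and the polynomials given by Lemma \ref{lJac}. This gives at most $2^Q(Q|\mathcal{F}|+1)^Q\leq\exp(d^{12})$ subsets. Let $\Delta$ be the Jacobian determinant, which has degree at most $d^9$. Give $x_N$ the level $\lfloor N/Q\rfloor$. When $N\geq Q$, call it free if $(N\bmod Q)\notin E$.

Let $F$ be one of the $|E|$ polynomials, and apply $D_{lQ}$ to $F(\bx)=0$. By the Leibniz rule and \eqref{eLucas}, the levels in each resulting monomial sum to at most $l$. The terms containing a variable of level $l$ add up to $\sum_j\frac{\partial F}{\partial X_j}(\bx)\,x_{lQ+j}$. Cramer's rule now gives $(\ast)$.

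\emph{Case B: $p>d^5$.} Divide $\Sigma$ according to the polynomial $F$ of Lemma \ref{lGrad} for $J=\{1,\ldots,d\}$. Let $X_e$ be its variable of highest index. As $\deg F<p$, the polynomial $\Delta:=\partial F/\partial X_e$ is non-zero, so it is nowhere zero on $\Sigma'$. Give $x_N$ the level $\max(N-e,0)$. When $N>e$, call it free if $p\mid\binom Ne$, that is, if $(N\bmod p)<e$.

In $(D_lF)(\bx)=0$ the levels in each monomial sum to at most $l$. The only term containing a variable of level $l$ is $\binom{e+l}e\Delta x_{e+l}$. This gives $(\ast)$.

\emph{Elimination.} Put $M:=\lfloor R/Q\rfloor$ in Case A and $M:=R$ in Case B. Then $x_0,\ldots,x_R$ have level at most $M$. Let $\mathcal{R}_n$ be the span of the functions $\Delta^{-n}\pi_0$, with $\pi_0$ a monomial of degree at most $\kappa n$ in the base variables. Let $\mathcal{M}_l$ be the span of those monomials in the free variables of level at most $M$ whose levels sum to at most $l$.

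We have $\mathcal{R}_n\subseteq\mathcal{R}_{n+1}$ and $\mathcal{R}_n\mathcal{R}_{n'}\subseteq\mathcal{R}_{n+n'}$, and the base variables lie in $\mathcal{R}_1$. By $(\ast)$ and induction, a variable of level $l\in[1,M]$ lies in $\mathcal{R}_{2l-1}\mathcal{M}_l$. Indeed, if $1\leq l_i<l$ and $\sum l_i\leq l$, then $1+\sum(2l_i-1)\leq2l-1$.

The function $D_j\omega_x$ is a polynomial of weight $j+1$ in the $x_i/x_0$ with $i\geq1$, where $x_i/x_0$ has weight $i$. The same holds for $D_j\psi_x$, with $x_0-1$ in place of $x_0$. Put $W:=\sigma R$. After multiplication by $(x_0(x_0-1))^W$, each monomial in the lemma becomes a polynomial in $x_0,\ldots,x_R$ of degree at most $2W$ and weight at most $W$. It therefore lies in $\mathcal{R}_{4W}\mathcal{M}_{W'}$, where $W':=W/Q$ in Case A and $W':=W$ in Case B.

\emph{Dimensions.} First,
\[
\dim\mathcal{R}_{4W}\leq(4\kappa W+1)^{d^5}=\exp(O(d^5\log s)).
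\]
In Case B there are at most $d(R/p+1)$ free variables of level at most $M$. So $\dim\mathcal{M}_{W'}\leq\exp(O(s^{4/5}\log s))$.

In Case A there are $f:=Q-|E|$ free variables of each level $1,\ldots,M$. Their total number is $n:=fM\leq15\eps R$, and we may assume $n\geq1$. Moreover $W'\leq2\sigma M$. Comparing lattice points with volume gives
\[
\dim\mathcal{M}_{W'}\leq\frac{(W'+nM)^n}{n!\,M!^f}\leq\left(e^2\left(1+\frac{2\sigma}n\right)\right)^n.
\]
The right-hand side increases with $n$, so it is at most $\exp(O(\eps s\log(1/\eps)))$.
\end{proof}

Let $V\subseteq K$ be the $k$-span of the $u'/u$ with $u\in\Gamma\cup\{a,b\}$. Then $\dim V\leq s+1$, and $\omega_x,\psi_x\in V$ for every solution. We next show that $R$ Taylor coefficients detect about half of any subspace of $V$, however large the sets $P_i$ are.

\begin{lemma}\label{lRank}
Let $V'\subseteq V$ be a $k$-subspace. For all but finitely many $z\in\mathcal{C}(k)$, the kernel of
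\[
V'\to k^R,\qquad f\mapsto((D_jf)(z))_{0\leq j<R},
\]
has dimension at most $(\dim V'+g+2)/2$.
\end{lemma}

\begin{proof}
Identify $f$ with the differential $f\,dt$. Let $V''$ be the intersection of $V'$ with the span of the $du/u$ for $u\in\Gamma$. It has codimension at most $2$ in $V'$. Its elements have at most simple poles, all lying in $P_1\cup\cdots\cup P_s$, and their residues are constant on each $P_i$.

Put $n_i:=|P_i|$, $N_i:=n_1+\cdots+n_i$ and $\mathcal{L}_i:=\Omega(P_1+\cdots+P_i)$. The dimension of $V''\cap H^0(\mathcal{L}_i)$ is at most $g$ for $i=0$, and it grows by at most one at each step. So it jumps at no fewer than $\dim V'-g-2$ indices $i\geq1$. At each jump choose $\theta_i\in V''\cap H^0(\mathcal{L}_i)$ with a simple pole at every point of $P_i$.

Going through the jumps in increasing order, call $i$ \emph{good} if the $R$-jet of $\theta_i$ is $K$-linearly independent of the $R$-jets at the earlier good indices. Call it \emph{bad} otherwise. Let $\rho$ be the number of good indices. For all but finitely many $z$, the map in the lemma has rank at least $\rho$. So it suffices to show that at most $\rho$ indices are bad.

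Fix $i$. Let $\mathcal{W}$ be the Wronskian of Lemma \ref{lSV} for the good $\theta_l$ with $l\leq i$, viewed as sections of $\mathcal{L}_i$. All its orders $e_1,e_2,\ldots$ are less than $R$, since the $R$-jets are independent. Hence $\mathcal{W}$ has at most $\rho(N_i+2g+2gR)$ zeros, counted with multiplicity.

Let $j\leq i$ be bad, and let $\alpha\in P_j$ have local parameter $\tau$. The $R$-jet of $\theta_j$ is a combination, with coefficients $\lambda_l\in K$, of the $R$-jets of the good $\theta_l$ with $l<j$. These $\theta_l$ are regular at $\alpha$. On the other hand, the $(R-1)$-st Hasse derivative of $\theta_j/d\tau$ with respect to $\tau$ has a pole of order exactly $R$. So some $\lambda_l$ has a pole of order at least $R$ at $\alpha$.

By Cramer's rule, $\lambda_l\mathcal{W}$ is the determinant obtained from $\mathcal{W}$ on replacing $\theta_l$ by $\theta_j$. This determinant is regular at $\alpha$, because $\theta_j$ is a section of $\mathcal{L}_i$. Hence $\ord_\alpha\mathcal{W}\geq R$. Writing $\chi_j=1$ for bad $j$ and $\chi_j=0$ otherwise, we conclude that
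\begin{equation}\label{eAbel}
\sum_{j\leq i}\left(\chi_j-\frac\rho R\right)n_j\leq4g\rho\qquad(1\leq i\leq s).
\end{equation}

If $\deg\mathcal{L}_j<R$, then no non-zero section of $\mathcal{L}_j$ vanishes to order $R$ at a point. In that case $k$-linearly independent sections have $K$-linearly independent $R$-jets. A bad index $j$ therefore satisfies $R\leq2g+sn_j$, and so $n_j\geq8g+2$.

Now apply partial summation to \eqref{eAbel} with the non-increasing weights $1/\max(n_j,8g+2)$. This gives
\[
\sum_j\chi_j\leq\frac{\rho s}R+\frac{4g\rho}{8g+2}\leq\rho.\qedhere
\]
\end{proof}

\begin{lemma}\label{lSep}
For every solution $x$ there is a polynomial function on $V\times V$, of degree at most $\sigma$, that is non-zero at $(\omega_x,\psi_x)$ and vanishes at $(\omega_{\tilde x},\psi_{\tilde x})$ for all solutions $\tilde x\neq x$.
\end{lemma}

\begin{proof}
Taking the logarithmic derivative of $x=\psi_x/(\psi_x-\omega_x)$ shows that every solution gives a zero of the cubic map
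\[
\Theta(\omega,\psi):=\psi\omega'-\omega\psi'-\omega\psi(\psi-\omega).
\]
This map goes from $V\times V$ to a finite-dimensional $k$-vector space. We claim that its differential at $\lambda:=(\omega_x,\psi_x)$ is injective.

Work in $K[\iota]$ with $\iota^2=0$ and $\iota'=0$. Let $\hat\omega=\omega_x+\iota f_1$ and $\hat\psi=\psi_x+\iota f_2$, with $f_1,f_2\in V$, satisfy $\Theta(\hat\omega,\hat\psi)=0$. Put $\hat x:=\hat\psi/(\hat\psi-\hat\omega)$, and write $\hat x=x+\iota u$. The equation $\Theta=0$ says that $\hat x'/\hat x=\hat\omega$, and then also $\hat x'/(\hat x-1)=\hat\psi$. Hence $f_1=(u/x)'$ and $f_2=(u/(x-1))'$.

The space $V\,dt$ has a basis of logarithmic differentials. The Cartier operator is $p^{-1}$-linear and fixes this basis, so it is injective on $V\,dt$. It also kills exact differentials. Thus $f_1=f_2=0$, proving the claim.

Choose coordinates $Y_1,\ldots,Y_n$ on $V\times V$, where $n\leq2(s+1)$. Choose $n$ components $\Theta_i$ of $\Theta$ whose Jacobian at $\lambda$ is non-zero. Write
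\[
\Theta_i=\sum_j\Theta_{ij}\cdot(Y_j-\lambda_j),\qquad \deg\Theta_{ij}\leq2.
\]
Then $\det(\Theta_{ij})$ has degree at most $2n\leq\sigma$. At $\lambda$ it equals the Jacobian. At any other zero $Y$ of $\Theta$ it vanishes, because the matrix kills $Y-\lambda\neq0$.
\end{proof}

We can now count the solutions. Put $r:=\lceil\log_2(1/\eps)\rceil$. Apply Lemma \ref{lRank} $r$ times, starting with $V$ and passing to the kernel each time. We obtain points $z_1,\ldots,z_r\notin\mathcal{B}$, at which all elements of $V$ are regular, such that the common kernel of the linear forms
\[
f\mapsto(D_jf)(z_i)\qquad(0\leq j<R,\ 1\leq i\leq r)
\]
has dimension
\[
\nu\leq2^{-r}(s+1)+g+2=O(\eps s).
\]
These forms, together with $\nu$ further ones, span the dual of $V$.

Let $\Sigma'$ be one of the sets of Lemma \ref{lDim}. The rank of a matrix does not increase under specialization. So for each $i$, the monomials of degree at most $\sigma$ in the $(D_j\omega_x)(z_i)$ and $(D_j\psi_x)(z_i)$, $j<R$, span a subspace of $k^{\Sigma'}$ of dimension at most $\mathcal{H}$. By Lemma \ref{lSep}, the polynomials of degree at most $\sigma$ on $V\times V$ span all of $k^{\Sigma'}$. Consequently
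\[
|\Sigma'|\leq\mathcal{H}^r\binom{\sigma+2\nu}{2\nu}\leq\exp\left(O\left(\eps s\log^2(1/\eps)\right)\right).
\]
Multiply by the number of sets $\Sigma'$ in a class and by the number of classes, and add the solutions of small height from Lemma \ref{lClass}. Since $d^{12}\leq s^{3/5}$, the total is again at most $\exp(O(\eps s\log^2(1/\eps)))$. Inserting the value of $\eps$ gives \eqref{eBound}, and Theorem \ref{tXY} follows. \qed

\section{Proof of Theorem \ref{tAB}}
We return to the original fields $k$ and $K$. Let $\delta$ send an element of $K^\ast\times K^\ast$ to the parts of its two divisors outside $S$. The kernel of $\delta$ is $\mathcal{O}_S^\ast\times\mathcal{O}_S^\ast$, and $\delta(a,b)\neq0$ by assumption.

Let $G$ be the group of pairs whose image under $\delta$ is a rational multiple of $\delta(a,b)$. Then $\delta(G)$ is a subgroup of rank one in a free abelian group, so it is cyclic. Hence $G$ is generated by $\mathcal{O}_S^\ast\times\mathcal{O}_S^\ast$ and one further pair, and Theorem \ref{tXY} applies to it.

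Let $ax+by=1$ with $x,y\in\mathcal{O}_S^\ast$. If $ax$ were constant, then so would be $by$, and both $a$ and $b$ would be $S$-units. Thus $ax$ is non-constant. So there is $j\geq0$ with
\[
(ax,by)=(\tilde x^{p^j},\tilde y^{p^j}),\qquad \tilde x+\tilde y=1,\qquad \tilde x\notin K^p.
\]
We have $p^j\delta(\tilde x,\tilde y)=\delta(a,b)\neq0$. This shows that $(\tilde x,\tilde y)\in G$, and also that $(\tilde x,\tilde y)$ determines $j$. Therefore $(x,y)\mapsto(\tilde x,\tilde y)$ is an injection into the set of solutions of \eqref{eXY}, and Theorem \ref{tXY} gives the required bound. \qed

\section{Acknowledgements}
Steps 1 and 2 of Lemma \ref{lInt} adapt the interpolation of \cite{BCPZZ}. A similar gain from the divergence of the harmonic series occurs in Demailly's work on jet differentials \cite{Dem}. The Wronskians in Lemma \ref{lRank} are those of St\"ohr and Voloch \cite{SV}, and the determinant in Lemma \ref{lSep} is the classical Bezoutian. The passage from $x+y=1$ to $ax+by=1$ by adjoining $(a,b)$ to the group follows \cite{KP}.

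\end{document}
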